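\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title[Optimal Hamilton-type gradient estimates]{Optimal Hamilton-type gradient estimates on $RCD^*(K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm1}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathscr{L}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We show that a solution $0<u\ls M$ of the heat equation on an $RCD^*(-K,N)$ space satisfies
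$$|\nabla\ln u|\ls\sqrt{t^{-1}\ln(M/u)}+\sqrt{(N-1)K},$$
where neither coefficient can be lowered. For solutions on a ball, we find the best possible bound up to a dimensional factor for all values of the parameters, and up to a factor tending to $1$ as $u/M\to0$. As an application, $|\nabla\ln H|\ls d/(2t)+C_N(t^{-1/2}+\sqrt K)$ holds for the heat kernel at all times. The main tool is a gradient bound for the heat flow that is uniform in time. To our knowledge, the results are new for Riemannian manifolds as well.
\end{abstract}

\maketitle

\section{Introduction}

The Li-Yau inequality \cite{ly86} controls the gradient of a positive solution of the heat equation by its time derivative. If the solution is bounded, the time derivative can be dispensed with. This was found by Hamilton for closed manifolds and extended by Kotschwar to complete ones.

\begin{thm1}[Hamilton \cite{ham93}, Kotschwar \cite{kot07}]\label{thm-ham}
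Let $M^n$ be a complete Riemannian manifold with $Ric\gs-k$, $k\gs0$. Every solution $0<u\ls M$ of the heat equation on $M^n\times(0,T)$ satisfies
$$|\nabla\ln u|^2\ls\Big(\frac1t+2k\Big)\ln\frac Mu.$$
\end{thm1}

Souplet and Zhang \cite{sz06} gave a version on balls. It was refined by Huang and Zhang, who worked on metric measure spaces with the Riemannian curvature-dimension condition; see also Dung and Dung \cite{dd19} for manifolds.

\begin{thm1}[Huang-Zhang {\cite[Theorem 1.1]{hz17}}]\label{thm-hz}
Let $B_R$ be a ball in an $RCD^*(-K,N)$ space, $K\gs0$, $1<N<\infty$. Every locally weak solution of the heat equation with $0<m\ls u\ls M$ on $B_R\times(0,T)$ satisfies
$$|\nabla\ln u|^2\ls C_N\Big(\frac{1+\ln(M/m)}{R^2}+\frac1T+K\Big)\ln\frac Mu\quad\text{a.e. on }B_{R/2}\times(T/2,T).$$
\end{thm1}

We have written $1+\ln(M/m)$ for $\ln(M/m)$, as advised in \cite{cs25}. Throughout, $C_N$ and $c_N$ are positive constants which depend on $N$ alone and may change from line to line. The strongest local estimate known to us is the following.

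\begin{thm1}[Chabi-Souplet \cite{cs25}]\label{thm-cs}
Let $M^n$ be complete with $Ric\gs-k$, $k\gs0$, and let $0<u\ls M$ solve the heat equation on $B_R\times(0,T)$. Put $\Lambda=\ln(M/u)$. Then, on $B_{R/2}\times(0,T)$,
$$|\nabla\ln u|^2\ls C_n\begin{cases}
\Lambda^2R^{-2}+(t^{-1}+k)\Lambda,&\Lambda>1/2,\\
\Lambda^2\big(|\ln\Lambda|^2R^{-2}+(t^{-1}+k)|\ln\Lambda|\big),&0<\Lambda\ls1/2.
\end{cases}$$
\end{thm1}

Chabi and Souplet ask for the smallest bound of this kind, up to dimensional factors. They prove that theirs is the smallest on $\R^n$ when $\Lambda\gs1/2$, and leave open whether the factors $|\ln\Lambda|$ are needed.

In all three theorems the curvature is multiplied by $\ln(M/u)$ when $u/M$ is small. For a positive harmonic function no such factor occurs: Yau's estimate \cite{yau75}, in the sharp form of Li and Wang \cite{lw02}, reads $|\nabla\ln u|\ls\sqrt{(n-1)k}$. We will see that curvature costs exactly the same for the heat equation.

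Given $K\gs0$ and $N\in(1,\infty)$, set
$$\kappa:=\sqrt{(N-1)K},\qquad p_R(L):=\frac LR+\sqrt{\frac{L^2}{R^2}+\frac{\kappa L}{R}},\qquad p_\infty(L):=0.$$
Let $\Phi$ be the standard normal distribution function, and let $I:=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric profile on $[0,1]$. We write $\Lip u$ for the pointwise Lipschitz constant in the space variable. It equals $|\nabla u|$ in the smooth case, and dominates $|\nabla u|$ almost everywhere in general. With the convention $B_\infty(x)=X$, our main theorem reads as follows.

\begin{thm}\label{thm-main}
Let $(X,d,\mu)$ be an $RCD^*(-K,N)$ space, $K\gs0$, $N\in(1,\infty)$. Let $x\in X$ and $R\in(0,\infty]$, and let $u$ be a locally weak solution of the heat equation on $B_R(x)\times(0,T)$ with $0\ls u\ls M$. Fix $t\in(0,T)$ with $0<u(x,t)<M$, and put
$$w:=\min\{u(x,t),\,M-u(x,t)\},\qquad L:=\ln(M/w).$$
{\rm(i)} If $R=\infty$, then at $(x,t)$ we have
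\begin{equation}\label{eq-gauss}
\Lip u\ls\frac{M}{\sqrt{2t}}\,I\Big(\frac uM\Big)+\kappa w,
\end{equation}
and in particular
\begin{equation}\label{eq-global}
\Lip(\ln u)\ls\sqrt{\frac1t\ln\frac Mu}+\sqrt{(N-1)K}.
\end{equation}
{\rm(ii)} If $R<\infty$, then, with $\ell:=L+C_N\ln(2+L+\kappa R)$,
\begin{equation}\label{eq-local}
\frac{\Lip u(x,t)}{w}\ls\sqrt{(N-1)K}+\max\Big\{\sqrt{\frac Lt},\ p_R(\ell)\Big\}.
\end{equation}
\end{thm}

For $K=0$, \eqref{eq-global} is Hamilton's inequality, and \eqref{eq-gauss} goes back to Bakry and Ledoux \cite{bl96}. For bounded positive harmonic functions, \eqref{eq-global} gives the Li-Wang bound as $t\to\infty$.

All the leading constants in Theorem \ref{thm-main} are optimal. By a \emph{model space} we mean either the line with the measure $\cosh^{N-1}\big(\sqrt{K/(N-1)}\,r\big)dr$ or, for integer $N$, the simply connected $N$-dimensional space form with $Ric=-K$. Both are $RCD^*(-K,N)$ spaces.

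\begin{thm}\label{thm-opt}
Let $X$ be a model space, $L\gs\ln2$, $t>0$ and $R\in(0,\infty]$. Let $\mathcal B(L,t,R)$ be the supremum of $|\nabla\ln u|(x,t)$ over all $x\in X$ and all solutions $0\ls u\ls1$ on $B_R(x)\times(0,\infty)$ with $u(x,t)=e^{-L}$. Put
$$\mathcal G(L,t,R):=\kappa+\max\big\{\sqrt{L/t},\ p_R(L)\big\}.$$
Then $c_N\ls\mathcal B/\mathcal G\ls C_N$. Moreover, $\mathcal B/\mathcal G\to1$ as $L\to\infty$, uniformly in $t$, $R$ and $K$.
\end{thm}

The product $K\ln(M/u)$ in the earlier estimates reflects the exponential factor in the Bakry-\'Emery bound $|\nabla H_tg|\ls e^{Kt}H_t|\nabla g|$ for the heat flow $H_t$ (see \cite{sav14} for $RCD$ spaces). The central step of this paper replaces that factor by an additive term.

\begin{thm}\label{thm-flow}
Let $X,K,N$ be as in Theorem \ref{thm-main}. For all $0\ls g\in W^{1,2}(X)$ and $t>0$,
\begin{equation}\label{eq-flow}
|\nabla H_tg|\ls H_t|\nabla g|+\sqrt{(N-1)K}\,H_tg\qquad\mu\text{-a.e.}
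\end{equation}
\end{thm}

The closest semigroup results we know are the dimensional inequalities of Bakry, Bolley and Gentil \cite{bbg17}. These involve $\Delta H_tg$, and have $NK$ in place of $(N-1)K$. To reach $N-1$ we use the refined Kato inequality, as Yau did. In the parabolic case it produces a Laplacian term of unknown sign. We cancel this term against a second copy of itself, by running the heat flow at double speed against the nonlinear flow $\partial_sg=\Delta g-2\sqrt{K/(N-1)}\,|\nabla g|$.

Our first application of Theorem \ref{thm-main} concerns the heat kernel.

\begin{thm}\label{thm-kernel}
Let $X,K,N$ be as in Theorem \ref{thm-main}. For all $x,y\in X$ and $t>0$, the heat kernel satisfies
$$\Lip\big(\ln H(\cdot,y,t)\big)(x)\ls\frac{d(x,y)}{2t}+C_N\Big(\frac1{\sqrt t}+\sqrt K\Big).$$
\end{thm}

\begin{rem}
(1) The bound of \cite[Theorem 1.2]{hz17} is $|\nabla\ln H|^2\ls C_{N,K}(t^{-1}+K)(1+d^2/t+t)$, which grows with $t$ when $K>0$. For manifolds with $Ric\gs0$, the bound recalled in \cite[Section 2.1]{cs25} is $(1+\delta)\frac d{2t}+C(n,\delta)t^{-1/2}$ for every $\delta>0$. The recentred estimate of \cite[Theorem 1]{cs25} is of a different kind, and is not contained in ours.

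(2) Each of the three terms is needed. The left side equals $\frac d{2t}$ on $\R^n$, and $\frac d{2t}+\coth d-\frac1d$ on $\mathbb H^3$. On the half-line it equals $\frac1{(1+e)\sqrt t}$ at $x=y=\sqrt t$.

(3) We do not determine the best $C_N$ in Theorem \ref{thm-kernel}, nor do we claim that the lower order correction $\ell-L$ in \eqref{eq-local} is the smallest possible.
\end{rem}

The second application answers the question of Chabi and Souplet for the class of spaces with given $K$ and $N$.

\begin{coro}\label{cor-cs}
Let $X,K,N$ be as in Theorem \ref{thm-main}, and let $0\ls u\ls M$ be a locally weak solution of the heat equation on $B_R\times(0,T)$. Put $\Lambda=\ln(M/u)$. At each point of $B_{R/2}\times(0,T)$ where $0<u<M$,
$$\big(\Lip(\ln u)\big)^2\ls C_N\begin{cases}
\Lambda^2R^{-2}+\Lambda t^{-1}+K,&\Lambda>1/2,\\
\Lambda^2\big(|\ln\Lambda|^2R^{-2}+|\ln\Lambda|\,t^{-1}+K\big),&\Lambda\ls1/2.
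\end{cases}$$
On the model spaces this bound is attained up to a factor $c_N$, for all $\Lambda,t,R,K$.
\end{coro}

So the logarithms in Theorem \ref{thm-cs} are necessary in the terms containing $R$ and $t$, whereas the curvature term improves in both ranges of $\Lambda$.

\subsection*{Organization of the paper}
Section 2 collects the known facts that we use. Section 3 begins with Theorem \ref{thm-flow}, deduces Theorem \ref{thm-main} from it, and then treats Theorems \ref{thm-opt} and \ref{thm-kernel} and Corollary \ref{cor-cs}.

\section{Preliminaries}

From now on $(X,d,\mu)$ is an $RCD^*(-K,N)$ space in the sense of \cite{eks15}, with $K\gs0$, $1<N<\infty$ and ${\rm supp}(\mu)=X$. It is proper and geodesic, and we assume that it is not a point. We put
$$\theta:=\sqrt{K/(N-1)},\qquad\text{so that}\qquad\kappa=(N-1)\theta,\quad K=\theta\kappa.$$

\subsection{Sobolev spaces and the weak Laplacian}

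We use the calculus of \cite{ags14,gig15,gig18}. Let $\Delta$ be the self-adjoint Laplacian on $L^2(X)$, and let $V^k:=D\big((1-\Delta)^{k/2}\big)$. Thus $V^0=L^2(X)$, $V^1=W^{1,2}(X)$, and $V^3$ consists of the $f\in D(\Delta)$ with $\Delta f\in V^1$. For $f\in W^{1,2}_{\rm loc}$, the weak Laplacian is the functional
$$\La f(\varphi):=-\int\ip{\nabla f}{\nabla\varphi}d\mu.$$
Inequalities involving $\La$ are tested on nonnegative Lipschitz functions $\varphi$ with compact support. If $f\in V^1$ and the other terms lie in $L^2(X)$, they extend by density to all $0\ls\varphi\in V^1$.

A \emph{locally weak solution} of the heat equation on $\Omega\times(0,T)$ is a function $u\in W^{1,2}_{\rm loc}(\Omega\times(0,T))$ with $\La u=\partial_tu$ on $\Omega$ for almost every $t$. It has a continuous representative \cite{stu96}, which we always use.

To pass from almost everywhere bounds to pointwise ones, we use the local form of the Sobolev-to-Lipschitz property \cite{ags14}.

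\begin{lem}\label{lem-lip}
Let $f\in W^{1,2}_{\rm loc}(\Omega)$ and $\phi$ be continuous on an open set $\Omega$, with $|\nabla f|\ls\phi$ a.e. Then $f$ is locally Lipschitz, and $\Lip f\ls\phi$ everywhere in $\Omega$.
\end{lem}

For $r=d(x,\cdot)$ we have $|\nabla r|=1$ a.e. The sharp Laplacian comparison theorem \cite{gig15,cm20} gives
\begin{equation}\label{eq-comparison}
\La(r^2/2)\ls1+(N-1)\theta r\coth(\theta r)\ls N+\kappa r,
\end{equation}
where $\theta r\coth(\theta r)$ is read as $1$ if $\theta r=0$.

\subsection{The heat flow and the heat kernel}

The heat flow $H_t=e^{t\Delta}$ is symmetric and Markov, satisfies $H_t1=1$, and maps $L^\infty(X)$ into Lipschitz functions for $t>0$ \cite{ags14}. Its kernel has two-sided Gaussian bounds \cite{jlz16}. After rescaling to $K\in\{0,1\}$, these give
\begin{equation}\label{eq-diag}
\sup_{x\in X}H(x,y,s)\ls C_Ne^{C_NKs}H(y,y,s).
\end{equation}
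By \cite[Corollary 1.5]{zz16}, the function $f=\ln H(\cdot,y,\cdot)$ satisfies
$$|\nabla f|^2-\alpha\,\partial_tf\ls\frac{N\alpha^2}{2t}+\frac{N\alpha^2K}{4(\alpha-1)}\qquad\text{for all }\alpha>1.$$
The usual integration along a geodesic \cite{ly86}, which Lemma \ref{lem-lip} permits, yields for $0<s<t$
\begin{equation}\label{eq-harnack}
\ln\frac{H(y,y,s)}{H(x,y,t)}\ls\frac{\alpha\,d^2(x,y)}{4(t-s)}+\frac{N\alpha}2\ln\frac ts+\frac{N\alpha K(t-s)}{4(\alpha-1)}.
\end{equation}

\subsection{The improved Bochner formula}

Let ${\rm Test}(X):=\{f\in V^3:\ f,|\nabla f|\in L^\infty(X)\}$. This class contains $H_t(L^2\cap L^\infty)$ for $t>0$, so it is dense in $V^2$ and in $V^3$. By \cite{sav14,gig18}, each $f\in{\rm Test}(X)$ has a symmetric Hessian, $|\nabla f|^2\in V^1$, $\nabla|\nabla f|^2=2\Hess f(\nabla f,\cdot)$, and
\begin{equation}\label{eq-hess}
\int|\Hess f|^2d\mu\ls\int\big((\Delta f)^2+K|\nabla f|^2\big)d\mu.
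\end{equation}

\begin{thm}[Han {\cite[Proposition 3.2, Theorem 3.3]{han18}}]\label{thm-han}
The local dimension $n=n(x)$ of the tangent module satisfies $n\ls N$ a.e. For $f\in{\rm Test}(X)$,
$$\tfrac12\La|\nabla f|^2\gs|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{N-n}+\ip{\nabla f}{\nabla\Delta f}-K|\nabla f|^2.$$
On $\{n=N\}$ one has $\Delta f=\tr\Hess f$ a.e., and the quotient is read as $0$.
\end{thm}

By approximation, this may be tested on any $0\ls\varphi\in V^1\cap L^\infty(X)$.

\subsection{The weak maximum principle}

\begin{lem}\label{lem-max}
Let $W\in C([0,a];V^0)\cap W^{1,2}_{\rm loc}((0,a];V^0)\cap L^2_{\rm loc}((0,a];V^1)$. If $W(0)\ls0$ and $(\partial_\tau-\La)W\ls2\theta|\nabla W|$ for a.e. $\tau$, then $W\ls0$.
\end{lem}

\begin{proof}
Testing with $W^+$ gives
$$\frac12\frac d{d\tau}\int(W^+)^2d\mu\ls\int\big(2\theta W^+|\nabla W^+|-|\nabla W^+|^2\big)d\mu\ls\theta^2\int(W^+)^2d\mu.$$
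Gronwall's lemma shows that $W^+=0$.
\end{proof}

\section{The proof of Theorem \ref{thm-main} and its consequences}

For $f\in V^1$, let $Y_f:=\nabla f/|\nabla f|$ where $|\nabla f|\ne0$, and $Y_f:=0$ elsewhere. We start with a linearized form of the refined Kato inequality. Both of its signs will be used.

\begin{lem}\label{lem-kato}
If $f\in V^2$, then $G:=|\nabla f|\in V^1$ and $\|G\|_{V^1}\ls C(K)\|f\|_{V^2}$. If $f\in V^3$, then, for either sign,
\begin{equation}\label{eq-kato}
\La G\gs\ip{Y_f}{\nabla\Delta f}-2KG\pm2\theta\big(\ip{Y_f}{\nabla G}-\Delta f\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f\in{\rm Test}(X)$. For $\delta>0$ put
$$G_\delta:=\sqrt{G^2+\delta^2},\qquad Y_\delta:=\nabla f/G_\delta,\qquad S:=\Hess f,\qquad\Pi:={\rm Id}-Y_\delta\otimes Y_\delta.$$
Then $\Pi\gs0$, $\tr\Pi=n-|Y_\delta|^2$ and $\nabla G_\delta=SY_\delta$. In particular $|\nabla G_\delta|\ls|S|$. By \eqref{eq-hess},
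\begin{equation}\label{eq-bound}
\|G_\delta-\delta\|_{V^1}\ls C(K)\|f\|_{V^2}.
\end{equation}
The first assertion follows from this by density and lower semicontinuity.

Let $\varphi\gs0$ be Lipschitz with compact support. We test Theorem \ref{thm-han} on $\varphi/G_\delta$. Since
$$\tfrac12\La(G^2)(\varphi/G_\delta)=\La G_\delta(\varphi)+\int\varphi\frac{|\nabla G_\delta|^2}{G_\delta}d\mu$$
and $|S|^2-|\nabla G_\delta|^2=\tr(S\Pi S)$, we get
$$\La G_\delta\gs\ip{Y_\delta}{\nabla\Delta f}-KG+\frac Q{G_\delta},\qquad Q:=\tr(S\Pi S)+\frac{(\Delta f-\tr S)^2}{N-n}.$$
Let $B:=\Delta f-\ip{Y_\delta}{\nabla G_\delta}=\tr(\Pi S)+(\Delta f-\tr S)$. The Cauchy-Schwarz inequality gives first $(\tr\Pi S)^2\ls\tr\Pi\cdot\tr(S\Pi S)$, and then $B^2\ls(N-|Y_\delta|^2)Q$. Also
$$(N-|Y_\delta|^2)G_\delta=(N-1)G_\delta+\delta^2/G_\delta\ls(N-1)G+N\delta.$$
Therefore
$$\frac Q{G_\delta}\gs\frac{B^2}{(N-1)G+N\delta}\gs2\theta|B|-KG-N\theta^2\delta,$$
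and so
\begin{equation}\label{eq-kato-delta}
\La G_\delta\gs\ip{Y_\delta}{\nabla\Delta f}-2KG\pm2\theta\big(\ip{Y_\delta}{\nabla G_\delta}-\Delta f\big)-N\theta^2\delta.
\end{equation}

Now let $f\in V^3$, and approximate it in $V^3$ by elements of ${\rm Test}(X)$, keeping $\delta$ and $\varphi$ fixed. Along the sequence, $G$, $\Delta f$, $\nabla\Delta f$ and $\varphi Y_\delta$ converge strongly in $L^2$, while $\nabla G_\delta$ converges weakly by \eqref{eq-bound}. Hence \eqref{eq-bound} and \eqref{eq-kato-delta} hold for $f$. Finally, as $\delta\to0$, we have $\varphi Y_\delta\to\varphi Y_f$ strongly and $\nabla G_\delta\to\nabla G$ weakly in $L^2$. This gives \eqref{eq-kato}.
\end{proof}

We also need a chain rule in time. If $f\in W^{1,2}((a,b);V^1)$, then $|\nabla f|\in W^{1,2}((a,b);V^0)$ and
\begin{equation}\label{eq-chain}
\partial_s|\nabla f|=\ip{Y_f}{\nabla\partial_sf}.
\end{equation}
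To see this, differentiate $\sqrt{|\nabla f|^2+\delta^2}$, integrate in $s$, and let $\delta\to0$ by dominated convergence.

The next lemma provides the auxiliary nonlinear flow.

\begin{lem}\label{lem-nonlinear}
Let $0\ls g_0\in V^2$ and $a>0$. There is a nonnegative $g\in L^2((0,a);V^3)\cap W^{1,2}((0,a);V^1)$ with initial value $g_0$ such that
$$\partial_sg=\Delta g-2\theta|\nabla g|.$$
For almost every $s$, the function $G:=|\nabla g|$ satisfies
\begin{equation}\label{eq-G}
(\partial_s-\La)G\ls2KG-2\theta\Delta g.
\end{equation}
\end{lem}

\begin{proof}
The map $f\mapsto|\nabla f|$ is Lipschitz from $V^1$ to $V^0$, and $\|H_s\|_{V^0\to V^1}\ls1+s^{-1/2}$. So the contraction principle solves
$$g_s=H_sg_0-2\theta\int_0^sH_{s-\sigma}|\nabla g_\sigma|\,d\sigma$$
on time intervals whose length does not depend on $g_0$. This gives a solution $g\in C([0,a];V^1)$.

By the spectral theorem, a solution of $\partial_sg-\Delta g=E$ with $g_0\in V^{k+1}$ and $E\in L^2((0,a);V^k)$ lies in $L^2((0,a);V^{k+2})\cap W^{1,2}((0,a);V^k)$. We apply this with $k=0$. Lemma \ref{lem-kato} then shows that $|\nabla g|\in L^2((0,a);V^1)$, and the case $k=1$ gives the stated regularity. Lemma \ref{lem-max}, applied to $-g$, gives $g\gs0$.

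By \eqref{eq-chain}, $\partial_sG=\ip{Y_g}{\nabla\Delta g}-2\theta\ip{Y_g}{\nabla G}$. Subtracting \eqref{eq-kato}, taken with the minus sign, yields \eqref{eq-G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Both sides of \eqref{eq-flow} are continuous from $V^1$ to $V^0$, and $H_\varepsilon g\to g$ in $V^1$. So it is enough to treat an initial function $0\ls g_0\in V^2$. Let $a:=t/2$, and let $g_s$ and $G_s$ be given by Lemma \ref{lem-nonlinear}. For $\tau\in[0,a]$ define
$$v_\tau:=H_{2\tau}g_{a-\tau},\qquad z_\tau:=H_{2\tau}G_{a-\tau},\qquad F:=|\nabla v|,\qquad W:=F-z-\kappa v.$$
Then $W(0)=-\kappa g_a\ls0$, and the inequality to be proved is $W(a)\ls0$.

We have $v\in C([0,a];V^1)$ and $z\in C([0,a];V^0)$. Since the heat flow is analytic, $v,z\in W^{1,2}_{\rm loc}((0,a];V^k)$ for every $k$. By Lemma \ref{lem-kato} and \eqref{eq-chain}, $W$ has the regularity required in Lemma \ref{lem-max}. The following computations hold for almost every $\tau$.

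First, $\partial_\tau v=2\Delta v-H_{2\tau}(\Delta g-2\theta G)$, that is,
\begin{equation}\label{eq-v}
(\partial_\tau-\La)v=2\theta z.
\end{equation}
Second, $\partial_\tau z-\Delta z=\Delta z-H_{2\tau}\partial_sG$. By the symmetry of $H_{2\tau}$, for $0\ls\varphi\in V^1$,
$$\big[(\partial_\tau-\La)z\big](\varphi)=-\big[(\partial_s-\La)G\big](H_{2\tau}\varphi).$$
As $H_{2\tau}\varphi\gs0$, \eqref{eq-G} gives
\begin{equation}\label{eq-z}
(\partial_\tau-\La)z\gs-2Kz+2\theta\Delta v.
\end{equation}
Third, \eqref{eq-chain} and \eqref{eq-v} give $\partial_\tau F=\ip{Y_v}{\nabla\Delta v}+2\theta\ip{Y_v}{\nabla z}$. We subtract \eqref{eq-kato} for $v$, this time with the plus sign:
\begin{equation}\label{eq-F}
(\partial_\tau-\La)F\ls2KF+2\theta\Delta v-2\theta\ip{Y_v}{\nabla(F-z)}.
\end{equation}

When \eqref{eq-v}--\eqref{eq-F} are combined, the terms $2\theta\Delta v$ cancel. So do $2Kz$ and $2\theta\kappa z$. Since $2KF=2\theta\kappa\ip{Y_v}{\nabla v}$, what remains is
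$$(\partial_\tau-\La)W\ls-2\theta\ip{Y_v}{\nabla W}\ls2\theta|\nabla W|.$$
Lemma \ref{lem-max} gives $W(a)\ls0$.
\end{proof}

The profile $I$ is concave and symmetric about $1/2$, and $II''=-1$. We will use the bounds
\begin{equation}\label{eq-I}
\frac{I(v)^2}{2v^2}\ls\ln\frac1v\quad(0<v<1),\qquad\frac{I(v)^2}{2v^2}\ls\ln\frac1v-\frac14\quad(0<v\ls\tfrac12).
\end{equation}
To check them, write $v=\Phi(-a)$ and $y=I(v)/v$. The derivative of $2\ln(1/v)-y^2$ in $a$ is $2y(1+ay-y^2)$. It is positive, because $1+ay-y^2$ is the variance of a standard normal variable conditioned to exceed $a$. The function $2\ln(1/v)-y^2$ tends to $0$ as $a\to-\infty$, and equals $2\ln2-2/\pi>1/2$ at $a=0$. This proves \eqref{eq-I}.

We now insert Theorem \ref{thm-flow} into the interpolation argument of Bakry and Ledoux \cite{bl96}.

\begin{lem}\label{lem-semigroup}
Let $g\in L^2(X)$, $0\ls g\ls1$, and $v_s:=H_sg$. For $s>0$ we have, everywhere on $X$,
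$$\Lip v_s\ls\frac{I(v_s)}{\sqrt{2s}}+\kappa v_s.$$
\end{lem}

\begin{proof}
Fix $x$ and put $m:=\big(\Lip v_s(x)-\kappa v_s(x)\big)^+$. For $0<\sigma<s$, the function $|\nabla v_\sigma|$ is bounded, so $H_{s-\sigma}|\nabla v_\sigma|$ is continuous. Theorem \ref{thm-flow} and Lemma \ref{lem-lip} give
$$m\ls H_{s-\sigma}|\nabla v_\sigma|(x).$$
For $\varepsilon\in(0,1/2)$ let $\tilde v:=\varepsilon+(1-2\varepsilon)v$ and $\Psi(\sigma):=H_{s-\sigma}[I(\tilde v_\sigma)](x)$. The curves $v_\sigma$ and $H(x,\cdot,s-\sigma)$ are smooth in $V^1$ for $0<\sigma<s$, and $I$ is smooth on $[\varepsilon,1-\varepsilon]$. Hence we may differentiate and integrate by parts. Using $-I''=1/I$ and the Cauchy-Schwarz inequality, we find
$$\Psi'(\sigma)=H_{s-\sigma}\Big[\frac{|\nabla\tilde v_\sigma|^2}{I(\tilde v_\sigma)}\Big](x)\gs\frac{\big(H_{s-\sigma}|\nabla\tilde v_\sigma|(x)\big)^2}{\Psi(\sigma)}\gs\frac{(1-2\varepsilon)^2m^2}{\Psi(\sigma)}.$$
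Thus $\Psi(\sigma)^2\gs2\sigma(1-2\varepsilon)^2m^2$. On the other hand, $\Psi(\sigma)\ls I(\tilde v_s(x))$ by Jensen's inequality. Let $\sigma\to s$ and $\varepsilon\to0$.
\end{proof}

To handle a solution on a ball, we compare it with a global heat flow for as long as the boundary has little influence at the center.

\begin{lem}\label{lem-local}
Let $0\ls u\ls1$ be a locally weak solution of the heat equation on $B_R(x)\times(0,T)$, $R<\infty$. Let $0<s<t<T$ and $p\gs1/R$, and put
$$\varepsilon:=C_N(1+pR)^{N/2}\exp\big(p(p+\kappa)s-pR\big).$$
Then there is a number $v\in[0,1]$ with $|v-u(x,t)|\ls\varepsilon$ and
$$\Lip u(x,t)\ls\frac{I(v)}{\sqrt{2s}}+\kappa v+C_N\,\varepsilon\big(p+s^{-1/2}+\kappa\big).$$
\end{lem}

\begin{proof}
All balls are centered at $x$, and $r=d(x,\cdot)$. Let $g$ be $u(\cdot,t-s)$ on $B_R$ and $0$ elsewhere. Put
$$E(\cdot,\sigma):=u(\cdot,t-s+\sigma)-H_\sigma g,\qquad0<\sigma\ls s.$$
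Then $E$ solves the heat equation in $B_R$, $|E|\ls1$, and $E(\cdot,\sigma)\to0$ in $L^2(B_R)$ as $\sigma\to0$.

Define
$$h(r):=e^\xi(\xi+N/2)^{-N/2},\qquad\xi:=\sqrt{p^2r^2+N^2/4}.$$
This is a smooth increasing function of $r^2$. Its logarithmic derivative $q=h'/h=p^2r/(\xi+N/2)$ satisfies
$$0\ls q\ls p,\qquad q'\ls q/r,\qquad q^2+Nq/r=p^2.$$
By \eqref{eq-comparison} and the chain rule,
$$\La h(r)\ls\Big(q'+q^2+\frac{N-1}rq+\kappa q\Big)h(r)\ls p(p+\kappa)h(r).$$
For $R'<R$, the function $\beta:=e^{p(p+\kappa)\sigma}h(r)/h(R')$ is therefore a supersolution, and $\beta\gs1$ where $r\gs R'$. So $(\pm E-\beta)^+$ has compact support in $B_R$. Using it as a test function shows that its $L^2$ norm is nonincreasing in $\sigma$. This norm tends to $0$ as $\sigma\to0$, whence $|E|\ls\beta$. Let $R'\to R$. Since $h(R)\gs e^{pR}(pR+N)^{-N/2}$ and $h(1/p)=C_N$, we obtain
$$|E|\ls\varepsilon\qquad\text{on }B_{1/p}\times(0,s].$$

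Theorem \ref{thm-hz}, applied to the solution $E+2\varepsilon\in[\varepsilon,3\varepsilon]$, gives
$$|\nabla E|\ls C_N\,\varepsilon\big(p+s^{-1/2}+\kappa\big)\qquad\text{a.e. on }B_{1/(2p)}\times(s/2,s).$$
By Lemma \ref{lem-lip}, the right side is a Lipschitz constant for $E(\cdot,\sigma)$ on $B_{1/(4p)}$, for a.e. $\sigma\in(s/2,s)$. By continuity this also holds for $\sigma=s$. Since $u(\cdot,t)=H_sg+E(\cdot,s)$, the claim follows from Lemma \ref{lem-semigroup}, with $v:=H_sg(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may take $M=1$.

(i) Apply Lemma \ref{lem-local} with $p=1$. Let the radius tend to infinity, so that $\varepsilon\to0$, and then let $s\to t$. We get $\Lip u\ls I(u)/\sqrt{2t}+\kappa u$ at $(x,t)$. Together with \eqref{eq-I}, this proves \eqref{eq-global}. The same bound for $1-u$ completes the proof of \eqref{eq-gauss}.

(ii) Replacing $u$ by $1-u$ if necessary, assume that $u(x,t)=w=e^{-L}\ls1/2$. For a constant $A\gs1$ to be chosen, put
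$$D:=2+L+\kappa R,\qquad\ell:=L+A\ln D,\qquad p:=p_R(\ell),\qquad s_*:=\ell/p^2.$$
The definition of $p_R$ says that $p^2R=(2p+\kappa)\ell$, that is, $R=(2p+\kappa)s_*$. Hence, for $0<s\ls s_*$,
$$p(p+\kappa)s-pR\ls-\ell,\qquad p^2s\ls\ell,\qquad\kappa^2s\ls\kappa R.$$
Moreover $1<2\ell\ls pR\ls3\ell+\kappa R$ and $1+\ell+\kappa R\ls2AD$.

We apply Lemma \ref{lem-local} with this $p$ and any $s<\min\{t,s_*\}$. Then
$$\varepsilon/w\ls C_N(AD)^{N/2}D^{-A}.$$
By concavity and \eqref{eq-I}, $0\ls I'(w)\ls I(w)/w\ls\sqrt{2L}$, and so $I(v)\ls I(w)+\sqrt{2L}\,\varepsilon$. The second bound in \eqref{eq-I} gives $I(w)/(\sqrt2w)\ls\sqrt L-1/(8\sqrt L)$. Consequently
\begin{align*}
\frac{\Lip u(x,t)}w
&\ls\kappa+\frac1{\sqrt s}\Big(\frac{I(w)}{\sqrt2\,w}+C_N\frac\varepsilon w\big(1+\sqrt L+p\sqrt s+\kappa\sqrt s\big)\Big)\\
&\ls\kappa+\frac1{\sqrt s}\Big(\sqrt L-\frac1{8\sqrt D}+C_N(AD)^{(N+1)/2}D^{-A}\Big).
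\end{align*}
Since $D\gs2$, we can fix $A=A(N)$ so large that the last term in the bracket is at most $1/(8\sqrt D)$ for all $D$. Then $\Lip u(x,t)/w\ls\kappa+\sqrt{L/s}$. Let $s\to\min\{t,s_*\}$. As $\sqrt{L/s_*}\ls p$, this proves \eqref{eq-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-opt}]
\emph{Step 1: the upper bounds.} For $R=\infty$, \eqref{eq-global} gives $\mathcal B\ls\mathcal G$. Let $R<\infty$, $D=2+L+\kappa R$ and $\delta:=\ell-L=C_N\ln D$. The function $p_R$ is concave and vanishes at $0$, so
$$p_R(\ell)-p_R(L)\ls p_R(\delta)\ls\big(2\delta+\sqrt{\kappa R\delta}\big)/R.$$
Also $\mathcal G\gs(\kappa R+2L)/R\gs D/(2R)$. Thus \eqref{eq-local} gives $\mathcal B/\mathcal G\ls1+C_N\sqrt{D^{-1}\ln D}$. This is bounded, and tends to $1$ uniformly as $L\to\infty$.

\emph{Step 2: eigenfunctions.} Let $r$ be the coordinate on the line, or the signed distance to a totally geodesic hyperplane of the space form. On functions of $r$,
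$$\Delta=\partial_r^2+b(r)\partial_r,\qquad b(r)=\kappa\tanh(\theta r).$$
For $p>0$ put $\lambda_p:=p(p+\kappa)$. We claim that there is an increasing function $h_p(r)$ with $\Delta h_p=\lambda_ph_p$, $h_p(0)=1$ and
\begin{equation}\label{eq-eigen}
1\ls h_p(r)\exp\big(-pr-\kappa\min\{r,0\}\big)\ls e^N\qquad(r\in\R).
\end{equation}
The equation for $q=h_p'/h_p$ is $q'=\lambda_p-q^2-bq$. It can be written in the two forms
$$q'=(p+\kappa-q)(q+p)-(\kappa+b)q=(p-q)(q+p+\kappa)+(\kappa-b)q.$$
Since $|b|\ls\kappa$, the solution with $q(-j)=p+\kappa$ stays in $[p,p+\kappa]$ on $[-j,\infty)$. The two forms then give
$$p+\kappa-q\ls(\ln q)'+\kappa+b,\qquad q-p\ls-\frac{q'}{p+\kappa}+\kappa-b.$$
As $\int_{-\infty}^0(\kappa+b)=\int_0^\infty(\kappa-b)\ls(N-1)\ln2$, it follows that
$$\int_{-j}^0(p+\kappa-q)\ls N,\qquad\int_0^\infty(q-p)\ls N.$$
A subsequential limit as $j\to\infty$ gives \eqref{eq-eigen}. The drift $b$ is bounded and $h_p,h_p'$ grow at most exponentially, so $H_sh_p=e^{\lambda_ps}h_p$.

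\emph{Step 3: truncation.} We use exponential tilting, as in the proof of Cram\'er's theorem. Let $A:=N+3$, and let $p,s>0$ satisfy $y:=p\sqrt s>1$. Put
$$\rho:=(2p+\kappa)s,\qquad J:=[\rho-A\sqrt s,\ \rho+A\sqrt s],\qquad\eta:=s^{-1/2}<p.$$
By \eqref{eq-eigen},
$$h_p\mathbf 1_{\R\setminus J}\ls e^{N-A}\big(e^{-\eta\rho}h_{p+\eta}+e^{\eta\rho}h_{p-\eta}\big).$$
Since $\lambda_{p\pm\eta}s=\lambda_ps\pm\eta\rho+1$, we get
$$H_s(h_p\mathbf 1_{\R\setminus J})(0)\ls2e^{N+1-A}e^{\lambda_ps}\ls\tfrac12e^{\lambda_ps}.$$
Hence $H_s(h_p\mathbf 1_J)$ is at least $\frac12e^{\lambda_ps}$ at $r=0$, and at most $e^{\lambda_ps}h_p$ everywhere. So the solution
$$v(\cdot,\sigma):=H_\sigma(h_p\mathbf 1_J)/h_p(\rho+A\sqrt s)$$
takes values in $[0,1]$ and, by \eqref{eq-eigen}, satisfies
$$v(0,s)\gs e^{-y^2-Ay-A},\qquad v(r,s)\ls e^{A+(p+\kappa)r}v(0,s)\quad(r<0).$$
Let $r_1$ be the largest negative number with $v(r_1,s)=e^{-y}v(0,s)$. Then $|r_1|\ls(y+A)/(p+\kappa)$. The mean value theorem gives $r_0\in(r_1,0)$ with
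\begin{equation}\label{eq-example}
\partial_r\ln v(r_0,s)\gs\frac y{y+A}(p+\kappa),\qquad v(r_0,s)\gs e^{-(y+A)^2}.
\end{equation}

\emph{Step 4: choice of parameters.} Let $L\gs L_0:=64A^2$. We take $y:=\sqrt L-A$ and $p:=y/\sqrt s$, with $s$ chosen below, and we let $x$ be a point with $r(x)=r_0$.

If $\sqrt{L/t}\gs p_R(L)$, take $s:=t$ and $u:=v$.

Otherwise let $s_*:=L/p_R(L)^2$, so that $\kappa s_*+2\sqrt{Ls_*}=R$, and take
$$s:=s_*\Big(1-\frac{3A}{2\sqrt L}\Big)^{-2}.$$
Then $\min J=\kappa s+(2\sqrt L-3A)\sqrt s\gs R$. So the initial value of $v$ vanishes on $\{r<R\}\supset B_R(x)$, and $v$, extended by zero to negative times, solves the heat equation on $B_R(x)\times\R$. Take $u(\cdot,\sigma):=v(\cdot,\sigma+s-t)$.

In both cases, \eqref{eq-example} allows us to multiply $u$ by a constant in $(0,1]$ so that $u(x,t)=e^{-L}$. We obtain
$$\frac{\mathcal B}{\mathcal G}\gs\Big(1-\frac A{\sqrt L}\Big)^2\Big(1-\frac{3A}{2\sqrt L}\Big)\gs1-\frac{4A}{\sqrt L}\gs\frac12.$$

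Finally, let $\ln2\ls L\ls L_0$, and let $u$ be the solution just constructed for $L_0$. Then $\frac12u+e^{-L}-\frac12e^{-L_0}$ is admissible for $L$. Since $\mathcal G$ is increasing in $L$, this gives $\mathcal B(L,t,R)\gs\frac12e^{-L_0}\mathcal G(L,t,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kernel}]
Put
$$D:=\frac{d(x,y)}{2\sqrt t},\qquad k:=1+\sqrt{Kt},\qquad s:=\frac t{2+D},\qquad\alpha:=1+\frac k{k+D}\ls2.$$
Note that $t/(t-s)=1+1/(1+D)$. The solution $u(\cdot,\sigma):=H(\cdot,y,s+\sigma)$ is smaller than $M:=2\sup_XH(\cdot,y,s)$. By \eqref{eq-diag} and \eqref{eq-harnack},
\begin{align*}
\ln\frac M{H(x,y,t)}&\ls C_Nk^2+\alpha D^2\Big(1+\frac1{1+D}\Big)+N\ln(2+D)+Nk(k+D)\\
&\ls D^2+C_Nk(k+D)\ls(D+C_Nk)^2.
\end{align*}
Now \eqref{eq-global}, at time $\sigma=t-s$, gives
$$\sqrt t\,\Lip\big(\ln H(\cdot,y,t)\big)(x)\ls(D+C_Nk)\Big(1+\frac1{1+D}\Big)+\kappa\sqrt t\ls D+C_Nk.\qedhere$$
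\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cs}]
For $x\in B_{R/2}$, apply \eqref{eq-local} on $B_{R/2}(x)$. Since $\ell\ls C_N(L+\kappa R)$, we get
$$\Lip(\ln u)\ls C_N\frac wu\Big(\frac LR+\sqrt{\frac Lt}+\sqrt K\Big).$$
If $\Lambda>1/2$, then $w/u$ is comparable to $1$ and $L$ is comparable to $\Lambda$. If $\Lambda\ls1/2$, then $w/u=e^\Lambda-1$ is comparable to $\Lambda$, and $L=-\ln(1-e^{-\Lambda})$ is comparable to $|\ln\Lambda|$. This proves the estimate.

The bracket above is comparable to $\mathcal G(L,t,R)$. So the last assertion follows from Theorem \ref{thm-opt}, using its solutions $u$ when $\Lambda\gs\ln2$, and $1-u$ when $\Lambda<\ln2$.
\end{proof}

\end{document}
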